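# The critical sensitivity of the radial logarithmic Keller–Segel system in dimensions three and four

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the parabolic–elliptic Keller–Segel system with sensitivity $\chi/v$ in a ball of $\mathbb R^n$, Nagai and Senba proved in 1998 that radial solutions are bounded if $\chi<\frac2{n-2}$ and can blow up if $\chi>\frac{2n}{n-2}$. We show that for $n=3,4$ the critical value is the Sobolev exponent $\frac{n+2}{n-2}$. For every $n\ge5$ we improve both bounds.

## 1. The problem and the results

Let $\Omega=B_R\subset\mathbb R^n$, $n\ge3$ and $\chi>0$. We consider

$$
u_t=\Delta u-\chi\nabla\cdot\Big(\frac uv\nabla v\Big),\qquad 0=\Delta v-v+u,\qquad u(\cdot,0)=u_0, \tag{1}
$$

with homogeneous Neumann conditions for $u$ and $v$. Throughout, $u_0\in C(\overline\Omega)$ is radial, nonnegative and not identically zero.

There is a unique classical solution on a maximal interval $[0,T_{\max})$. It conserves $\int_\Omega u$ and is positive on $\overline\Omega$ for $t>0$. If $T_{\max}<\infty$, then $u$ is unbounded [FWY].

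### Previous results

Nagai and Senba [NS] proved that radial solutions are global and bounded if $\chi<\frac2{n-2}$. They also proved that data with small second moment blow up in finite time if $\chi>\frac{2n}{n-2}$. To my knowledge these are still the best results for radial solutions; see the accounts in [LW] and, from October 2026, [Le]. In dimension three they leave open the interval $2\le\chi\le6$.

Without symmetry, boundedness is known for $\chi<\frac2n$ [FWY], with a small improvement in [K]. In dimension two it holds for all $\chi$ [FS1].

The value $\frac n{n-2}$ has been the natural candidate for the threshold. Global generalized solutions of (1) exist below it [B]. Fujie and Senba [FS2] proved boundedness below it for a fully parabolic variant, and conjectured it to be critical there. (The bound of [NS] is quoted in [B] as $\frac n{n-2}$. Our results for $n=3,4$ also go beyond that value.)

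### New results

Put
$$
\chi_S=\frac{n+2}{n-2},\qquad \chi_*=\begin{cases}\chi_S,&n=3,4,\\[2pt] \frac4{n-2},&n\ge5.\end{cases}
$$

**Theorem 1.** If $n\ge3$ and $\chi<\chi_*$, every radial solution of (1) is global and bounded.

**Theorem 2.** If $n\in\{3,4\}$ and $\chi>\chi_S$, there is $\delta=\delta(n,\chi,R)>0$ such that $T_{\max}<\infty$ whenever $\int_\Omega r^2u_0<\delta\int_\Omega u_0$.

**Theorem 3.** Let $n\ge3$ and $\chi>\chi_S$. Put
$$
k=\frac2{\chi-1},\qquad s=\frac{2(n-2-2k)}{k+1}(T-t),\qquad \bar v=(s+r^2)^{-k},\qquad \bar u=-\Delta\bar v .
$$
There are $C,\varepsilon_0>0$ such that, for every small $T>0$, (1) has a positive radial solution with $T_{\max}=T$ and
$$
|u/\bar u-1|+|v/\bar v-1|\le C(s+r^2)^{\varepsilon_0}.
$$

Thus **the critical value for radial solutions is $5$ in dimension three and $3$ in dimension four**. In particular it is not $\frac n{n-2}$. I do not decide the endpoint $\chi=\chi_S$, the range $\frac4{n-2}\le\chi\le\chi_S$ for $n\ge5$, or boundedness for nonradial data.

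### Method

The starting point is the idea of Colasuonno and Winkler [CW]. For the classical Keller–Segel system, they replace comparison arguments by a singularly weighted integral of a power of the cumulated mass deviation. They tune its exponents so that the sharp Hardy inequality absorbs the destabilizing term, even in the borderline dimension.

For (1), the equation for the cumulated mass is nonlocal and the usual comparison principle is unavailable. We follow the scheme of [CW], but tune a whole nonlinear function of the cumulated mass instead of an exponent. Hardy's inequality is replaced by two nonlocal inequalities, Lemmas 4 and 5. For $n=3,4$ they are tuned to be equalities on the Aubin–Talenti function $(1+r^2)^{-(n-2)/2}$, so they meet at $\chi_S$.

The cumulated mass goes back to [JL], and Theorem 2 refines the moment method of [NS]. Theorem 3 uses an explicit solution analogous to that of [BCKSV] for the classical system. We localize it by a Lyapunov–Perron argument, in the spirit of finite-codimensional stability results such as [CRS].

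## 2. Preliminaries

We write $d=n-2$ and $x=\log r$, so that $f_x=rf_r$ and $dx=dr/r$. Set
$$
m(r,t)=\int_0^ru\rho^{n-1}d\rho,\qquad p=-\frac{rv_r}v .
$$
Integrating (1) over $B_r$ gives
$$
m_t=r^{n-1}\Big(u_r+\chi\frac{pu}r\Big),\qquad -r^{n-1}v_r=m-\int_0^rv\rho^{n-1}d\rho. \tag{2}
$$

Let $I$ be the regular radial solution of $\Delta I=I$ with $I(0)=1$, and let
$$
K(r)=I(r)\Big(\frac1{R^{n-1}I(R)I'(R)}+\int_r^R\frac{d\rho}{\rho^{n-1}I(\rho)^2}\Big).
$$
Then $\Delta K=K$, $K'(R)=0$, and
$$
v(r)=\int_0^RG(r,\rho)u(\rho)\rho^{n-1}d\rho,\qquad G=I(r\wedge\rho)K(r\vee\rho).
$$
Let $G_0=\frac1d(r\vee\rho)^{-d}$ be the radial Newtonian kernel. Since $I=1+O(r^2)$,
$$
cG_0\le G\le CG_0,\qquad |G-G_0|\le C(r\vee\rho)G_0. \tag{3}
$$

System (1) is invariant under multiplying $(u,v)$ by a positive constant. In Sections 4 and 5 we therefore assume $m(R,t)=1$. Then
$$
v\ge c,\qquad cm\le r^dv\le C,\qquad -Cr^2\le p\le\frac m{r^dv}\le C. \tag{4}
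$$
The lower bound for $p$ follows from $(v/I)_r=(K/I)'\int_0^rI\,dm\le0$. The other bounds follow from (2) and (3).

## 3. A nonlocal Hardy-type inequality

Put $\beta=4/d$. Define affine functions $\sigma,\varphi$ on $[0,1]$ and constants $\lambda,\mu$ by the following table.

| | $\chi_*$ | $\sigma(\theta)$ | $\varphi(\theta)$ | $\lambda$ | $\mu$ |
|---|---|---|---|---|---|
| $n=3$ | $5$ | $3-2\theta$ | $3-\theta$ | $3/2$ | $3/2$ |
| $n=4$ | $3$ | $4-4\theta$ | $4-2\theta$ | $1$ | $1$ |
| $n\ge5$ | $\beta$ | $2+\beta-2\beta\theta$ | $4-4\theta$ | $1$ | $\beta/(4-\beta)$ |

For $q\in(0,d)$ write $\theta=q/d$, and define
$$
b=\theta^{\sigma(0)/2}(1-\theta)^{-\sigma(1)/2},\qquad \Phi''(q)=\frac{\varphi\, b}{2d\,\theta(1-\theta)},\qquad \Phi(0)=\Phi'(0)=0.
$$
Let $\ell=1+\sigma(0)/2\in(2,3]$. Then $0<\Phi''\le C\theta^{\ell-2}(1-\theta)^{-3/2}$, and $\Phi''\asymp\theta^{\ell-2}$ near $0$. Hence
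$$
0\le\Phi\le C\theta^\ell,\qquad 0\le\Phi'\le \frac{C\theta^{\ell-1}}{\sqrt{1-\theta}},\qquad g(q):=\int_0^qz(d-z)\Phi''(z)\,dz\ge c\theta^\ell. \tag{5}
$$

Now let $U\ge0$ be continuous, radial and compactly supported, with $U(0)>0$. Let $\kappa>0$, and set
$$
M=\int_0^rU\rho^{n-1}d\rho,\qquad V=\kappa+\int_r^\infty M\rho^{1-n}d\rho,\qquad q=\frac M{r^dV},\qquad H=\frac{r^2U}V .
$$
Thus $V-\kappa$ is the Newtonian potential of $U$. We have
$$
V_x=-qV,\qquad H=q_x+q(d-q)\ge0,\qquad 0<\theta\le1-\kappa/V. \tag{6}
$$
Also $\theta\asymp r^2$ as $r\to0$, and $\theta\le M(\infty)/(d\kappa r^d)$.

Finally, with $\Phi'=\Phi'(q)$, define
$$
A=\frac{\Phi'}V-\int_{-\infty}^x\frac{q\Phi'}V\,dx,\qquad a=VA,\qquad j=\Phi'-a\ge0 .
$$
By (6),
$$
A_x=\frac{(\Phi')_x}V,\qquad a_x=(\Phi')_x-qa,\qquad j_x=q(\Phi'-j). \tag{7}
$$
Since $\Phi'\le C(V/\kappa)^{1/2}$, $q=-V_x/V$ and $V\ge\kappa$, we also have
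$$
|A|\le C/\kappa. \tag{8}
$$

**Lemma 4.** Let $\mathcal D=\int_{\mathbb R}r^{-2}H(\Phi')_x\,dx$ and $\mathcal E=\int_{\mathbb R}r^{-2}\theta^\ell dx$. Then
$$
\chi_*\int_{\mathbb R}r^{-2}Hq\,a_+\,dx\le\mathcal D. \tag{9}
$$
Moreover, with constants depending only on $n$,
$$
\mathcal D\ge c\,\mathcal E,\qquad \int_{\mathbb R}r^{-2}Hj\,dx\le C\mathcal E. \tag{10}
$$

*Proof.* Define $\tau$ and $y$ by $q_x=q(d-q)\tau$ and $a=by$. Then $H=d^2\theta(1-\theta)(1+\tau)$, so $\tau\ge-1$. Put
$$
\mathcal W=r^{-2}\theta(1-\theta)b,\qquad \Psi(y)=\lambda+\mu y_+^2.
$$
The definitions and (7) give
$$
(\Phi')_x=\tfrac d2\varphi b\tau,\qquad b_x=\tfrac d2\sigma b\tau,
$$
$$
y_x=\tfrac d2(\varphi\tau-2\theta y-\sigma\tau y),\qquad \mathcal W_x=\tfrac d2\big((\sigma+2-4\theta)\tau-\beta\big)\mathcal W.
$$
Therefore
$$
r^{-2}H\big(\chi_*qa_+-(\Phi')_x\big)+d^2\big(\mathcal W\Psi(y)\big)_x=-\tfrac{d^3}2\,\mathcal W\,\big(\alpha y_+^2-2\gamma y_++\delta\big), \tag{11}
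$$
where
$$
\begin{aligned}
\alpha&=\mu\big(\beta+4\theta+(\sigma-2+4\theta)\tau\big),\\
\gamma&=\chi_*\theta(1+\tau)+\mu\varphi\tau,\\
\delta&=\varphi\tau(1+\tau)+\lambda\big(\beta-(\sigma+2-4\theta)\tau\big).
\end{aligned}
$$

We claim that $\alpha y_+^2-2\gamma y_++\delta\ge0$. For fixed $\tau$ and $y$ this expression is affine in $\theta$, so it suffices to check $\theta=0$ and $\theta=1$.

| $n$ | $\theta$ | $\alpha$ | $\gamma$ | $\delta$ | $\alpha\delta-\gamma^2$ |
|---|---|---|---|---|---|
| $3$ | $0$ | $\frac32(4+\tau)$ | $\frac92\tau$ | $\frac32(2\tau^2-3\tau+4)$ | $\frac92(\tau-2)^2(\tau+2)$ |
| $3$ | $1$ | $\frac32(8+3\tau)$ | $5+8\tau$ | $\frac12(4\tau^2+7\tau+12)$ | $\frac14(\tau-2)^2(36\tau+47)$ |
| $4$ | $0$ | $2(1+\tau)$ | $4\tau$ | $4\tau^2-2\tau+2$ | $4(\tau-1)^2(2\tau+1)$ |
| $4$ | $1$ | $6+2\tau$ | $3+5\tau$ | $2(1+\tau)^2$ | $(\tau-1)^2(4\tau+3)$ |
| $\ge5$ | $0$ | $\mu\beta(1+\tau)$ | $4\mu\tau$ | $4\tau^2-\beta\tau+\beta$ | $\mu\beta^2\big(\frac4\beta\tau^3-\frac{8-\beta}{4-\beta}\tau^2+1\big)$ |
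| $\ge5$ | $1$ | $2\mu\beta+\beta(1+\tau)$ | $\beta(1+\tau)$ | $\beta(1+\tau)$ | $2\mu\beta^2(1+\tau)$ |

In every row, $\alpha,\delta\ge0$ for $\tau\ge-1$, and $\alpha\delta\ge\gamma^2$ whenever $\gamma>0$. For the fifth row, note that $\beta\le2$. So for $\tau>0$ the bracket is at least $2\tau^3-3\tau^2+1=(\tau-1)^2(2\tau+1)$. This proves the claim.

As $x\to-\infty$, $y$ stays bounded and $\mathcal W\to0$. Integrate (11) from $-\infty$ to a point beyond the support of $U$. Since $\mathcal W\Psi\ge0$ there, we obtain (9).

Next, $H(\Phi')_x=\Phi''q_x^2+g(q)_x$. Integrating by parts and using (5) gives
$$
\mathcal D\ge2\int r^{-2}g(q)\,dx\ge c\mathcal E.
$$

Finally, (6) and (7) give
$$
\big(r^{-2}(d-q)j\big)_x=r^{-2}\big(q(d-q)\Phi'-Hj-2(d-q)j\big).
$$
The function $j$ is bounded and is $O(r^{2\ell})$ at the origin, so the left side integrates to zero. Hence $\int r^{-2}Hj\,dx\le\int r^{-2}q(d-q)\Phi'\,dx\le C\mathcal E$. ∎

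For $n=3,4$, the Aubin–Talenti function corresponds to $\tau=2/d$ and $y=1$. The right side of (11) vanishes there, which explains the double roots in the table.

## 4. Proof of Theorem 1

**Step 1: the functional.** Let $\varepsilon>0$ be small. Constants $c,C$ are independent of $\varepsilon$ until it is fixed. Take a smooth radial cutoff $0\le\eta\le1$, equal to $1$ for $r\le\varepsilon$ and to $0$ for $r\ge2\varepsilon$.

For each $t>0$, apply Section 3 with $U=\eta u(\cdot,t)$ and $\kappa=\varepsilon$. Define
$$
N(t)=\int_0^\infty\Phi(q)\,\frac{dr}r .
$$
Locally uniformly in $t\in(0,T_{\max})$, we have $\theta=O(r^2\wedge r^{-d})$ and $M_t=O(r^n\wedge1)$, and $\theta$ stays away from $1$. So we may differentiate under the integral. Since
$$
q_t=\frac{M_t}{r^dV}-\frac qV\int_r^\infty M_t\rho^{1-n}d\rho,
$$
Fubini's theorem gives
$$
N'=\int_0^\infty AM_t\,r^{1-n}dr.
$$

By (2),
$$
M_t=r^{n-1}\Big(U_r+\chi\frac{pU}r\Big)+f,\qquad f=-2\eta'm_r+\int_0^r\Big(\Delta\eta-\chi\frac{\eta'p}\rho\Big)dm .
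$$
Here $f=0$ for $r\le\varepsilon$. By (4) and mass conservation, $\int_0^\infty|f|r^{1-n}dr\le C_\varepsilon$.

By (7), $\int AU_r\,dr=-\mathcal D$. By (4) and (8), the term $f$ and the part of the drift term with $r\ge\varepsilon$ contribute at most $C_\varepsilon$. Hence
$$
N'\le-\mathcal D+\chi\int_{\{r\le\varepsilon\}}r^{-2}Hpa\,dx+C_\varepsilon. \tag{12}
$$

**Step 2: absorption.** For $r\le\varepsilon$ we have $M=m$. By (3) and $v\ge c$, we also have $V\le(1+C\varepsilon)v$ there. So (4) yields
$$
-Cr^2\le p\le(1+C\varepsilon)q\qquad(r\le\varepsilon). \tag{13}
$$
Since $-a\le j$, it follows that $pa\le(1+C\varepsilon)qa_++C\varepsilon^2j$. Lemma 4 and (12) now give
$$
N'\le-\Big(1-(1+C\varepsilon)\frac\chi{\chi_*}\Big)\mathcal D+C\varepsilon^2\mathcal E+C_\varepsilon.
$$
Because $\chi<\chi_*$ and $\mathcal D\ge c\mathcal E$, we can fix $\varepsilon$ so that
$$
N'\le-c\,\mathcal E+C .
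$$

Splitting the integral $N$ at $r=1$ and using (5) gives $0\le N\le C\mathcal E+C$. Fix $t_0\in(0,T_{\max})$. It follows that $N$ is bounded on $[t_0,T_{\max})$. Consequently $\int_J\mathcal E\,dt\le C$ for every interval $J\subset[t_0,T_{\max})$ of length at most $1$.

Put $B=\nabla v/v$. By (4), (13) and $\ell\le n+2$,
$$
\int_\Omega|B|^{n+2}=C\int_{-\infty}^{\log R}r^{-2}|p|^{n+2}dx\le C\mathcal E+C.
$$
Thus, for the same intervals $J$,
$$
\int_J\|B\|_{n+2}^{n+2}\,dt\le C. \tag{14}
$$

**Step 3: regularity.** Estimate (14) is a Ladyzhenskaya–Prodi–Serrin condition on the drift. Let $z=u^n$ and $Y=\int_\Omega z^2$. The Hölder and Gagliardo–Nirenberg inequalities give
$$
\int_\Omega z^2|B|^2\le C\|B\|_{n+2}^2\,\|z\|_{H^1}^{2n/(n+2)}\,\|z\|_2^{4/(n+2)}.
$$
Testing (1) with $u^{2n-1}$ and using Young's inequality, we get
$$
Y'\le-\|z\|_{H^1}^2+hY,\qquad h=C\big(1+\|B\|_{n+2}^{n+2}\big).
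$$
Sobolev's inequality and interpolation with the conserved mass give $\|z\|_{H^1}^2\ge cY^{1+\nu}$ for some $\nu>0$. Hence
$$
(Y^{-\nu})'\ge\nu c-\nu hY^{-\nu}.
$$
Integrating over $[\max(t_0,t-1),t]$ and using (14), we see that $Y^{-\nu}$ is bounded below by a positive constant.

So $u$ is bounded in $L^{2n}(\Omega)$. Elliptic regularity and $v\ge c$ then bound $B$ in $L^\infty$. The Neumann heat semigroup satisfies $\|e^{t\Delta}\nabla\cdot F\|_\infty\le Ct^{-3/4}\|F\|_{2n}$ for $t\le1$. Duhamel's formula on intervals of length at most $1$ therefore bounds $u$ in $L^\infty$, uniformly on $[t_0,T_{\max})$. Hence $T_{\max}=\infty$. ∎

## 5. Proof of Theorem 2

The notation of this section is independent of Sections 3 and 4. Fix $t>0$, recall that $m(R)=1$, and put
$$
W=d\,r^d\int_0^RG_0(r,\rho)\,dm(\rho),\qquad \theta=\frac mW,\qquad h=\big(1-m^{2/n}\big)^{d/2}.
$$
Then $m\le W\le1$ and $W_x=d\,(W-m)$. Therefore
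$$
m\le\theta\le1,\qquad \frac{\theta_x}\theta=\frac{m_x}m-(1-\theta)d. \tag{15}
$$

**Lemma 5.** If $n\in\{3,4\}$, then
$$
\mathcal J:=\int_{-\infty}^{\log R}h\,\big[m_{xx}+\big((n+2)\theta-n\big)m_x\big]\,dx\ge0 .
$$

*Proof.* Put
$$
e=\frac{m_x}m-n(1-\theta),\qquad \vartheta=m^{2/n},\qquad \zeta=\frac\theta\vartheta,\qquad \omega=\vartheta^{1+n/2}(1-\vartheta)^{(n-4)/2}.
$$
By (15), the bracket in $\mathcal J$ equals $(me)_x-(n-2)\theta me$. This is a form of Pohozaev's identity. Direct differentiation also gives
$$
-m\big(h_x+(n-2)\theta h\big)=\frac dn\,\omega\,\big(e+n(1-\zeta)\big),\qquad \frac{\zeta_x}\zeta=\frac dn\,e.
$$
Let $L=\zeta-1-\log\zeta\ge0$, so that $L_x=\frac dn(\zeta-1)e$. Since $hme$ vanishes at both ends,
$$
\mathcal J=\int\Big(\frac dn\,\omega e^2-n\omega L_x\Big)dx=\int\Big(\frac dn\,\omega e^2+n\omega_xL\Big)dx .
$$

The boundary terms $\omega L$ in the last step vanish. At the origin, $\zeta$ has a positive limit and $\omega\to0$. At $r=R$, (15) gives $L=O((1-m)^2)$, while $\omega=O((1-m)^{-1/2})$.

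For $n\le4$ the function $\omega$ is increasing in $\vartheta$, and hence in $x$. So $\mathcal J\ge0$. ∎

Define the nonlinear moment
$$
Q(t)=\frac12\int_0^Rr^2h\,dm=\int_0^Rr\int_{m(r,t)}^1\big(1-z^{2/n}\big)^{d/2}dz\,dr\ \ge0 .
$$
It is continuous on $[0,T_{\max})$. By (2), $r^2m_t=m_{xx}+(\chi p-n)m_x$. Hence
$$
-Q'=\mathcal J+\int h\,\big(\chi p-(n+2)\theta\big)\,dm. \tag{16}
$$

By (3), $d\,r^dv\le W+Cr$. By (4), $\int_0^rv\rho^{n-1}d\rho\le Cr^2$ and $r^dv\ge cm$. So (2) gives
$$
p\ge\frac{(n-2)m}{W+Cr}-\frac{Cr^2}m\ge(n-2)\theta-\frac{Cr}m .
$$
Since also $p\ge-C$ and $\theta\le1$, we obtain $p\ge(n-2)\theta-C\sqrt{r/m}$. By Hölder's inequality,
$$
\int h\sqrt{r/m}\,dm\le(2Q)^{1/4}\Big(\int_0^1m^{-2/3}dm\Big)^{3/4}.
$$
Now (16), Lemma 5 and $\theta\ge m$ give
$$
Q'\le-c_1+CQ^{1/4},\qquad c_1=(n-2)(\chi-\chi_S)\int_0^1z\big(1-z^{2/n}\big)^{d/2}dz>0.
$$

The hypothesis implies $Q(0)<\delta/2$. For small $\delta$ it follows that $Q'\le-c_1/2$ throughout $(0,T_{\max})$. Since $Q\ge0$, we conclude that $T_{\max}\le2Q(0)/c_1$. ∎

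## 6. Proof of Theorem 3

We keep the notation of Sections 1 and 2, without normalizing the mass. Regard $w=m/r^n$ as a radial function on $\mathbb R^{n+2}$. In this section $\Delta$ is the Laplacian of that space. Put
$$
Dw=rw_r+nw,\qquad Pw=\int_r^\infty\rho w\,d\rho .
$$
Then $u=Dw$, and by (2) system (1) becomes
$$
w_t=\Delta w+F(w),\qquad F(w)=-\chi\frac{uv_r}{rv},\qquad w(R,t)=\text{const}. \tag{17}
$$
Here $v$ is obtained from $u=Dw$ by the kernel $G$.

### 6.1 An explicit solution

The condition $\chi>\chi_S$ means $2k<d$. Put $S=s+r^2$ and $\bar w=2kS^{-k-1}$. Then $\bar v=P\bar w$ and
$$
\bar u=D\bar w=2k\big(ns+(d-2k)r^2\big)S^{-k-2}\asymp S^{-k-1}.
$$
Let $\bar F=\chi\bar u\bar w/\bar v\asymp S^{-k-2}$. Since $\chi k=k+2$,
$$
\begin{aligned}
\Delta\bar w&=-4k(k+1)\big((n+2)S-2(k+2)r^2\big)S^{-k-3},\\
\bar F&=4k(k+2)\big(nS-2(k+1)r^2\big)S^{-k-3}.
\end{aligned}
$$
Adding these,
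$$
\Delta\bar w+\bar F=4k(d-2k)S^{-k-2}=\bar w_t .
$$
The linearization of $w\mapsto\chi wDw/Pw$ at $\bar w$ is
$$
\mathcal B\phi=\bar F\Big(\frac{D\phi}{\bar u}+\frac\phi{\bar w}-\frac{P\phi}{\bar v}\Big).
$$

### 6.2 The linear problem

Fix $0<\nu<\min(k,\frac12)$ and put $\omega=k+1-\nu>1$.

**Lemma 6.** There are $\sigma\in(0,\nu/2)$ and $C$, independent of $T$, with the following property. Let $f$ be radial on $\mathbb R^{n+2}\times(-\infty,T)$, with
$$
\|f\|:=\sup s^\sigma S^{\omega+1}|f|<\infty.
$$
Then $\phi_t=\Delta\phi+\mathcal B\phi+f$ has a radial mild solution, depending linearly on $f$, such that
$$
|\phi|+S^{1/2}|\phi_r|\le C\|f\|\,S^{-\omega-\sigma}. \tag{18}
$$

*Proof.* We use the standard Gaussian estimate: if $0\le2\gamma<n+2$ and $|g|\le(s+r^2)^{-\gamma}$, then
$$
|e^{\tau\Delta}g|+\sqrt\tau\,|\nabla e^{\tau\Delta}g|\le C(s+\tau+r^2)^{-\gamma}. \tag{19}
$$
It applies for $0\le\gamma\le\omega+1$, because $2k<d$.

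Let $|\phi|_s=\sup_r S^\omega(|\phi|+S^{1/2}|\phi_r|)$, and let $E$ be the Banach space of radial $C^1$ functions with $|\phi|_1<\infty$. We have
$$
|\mathcal B\phi|\le C|\phi|_s\,S^{-\omega-1}. \tag{20}
$$
Let $t_i$, $i\in\mathbb Z$, be the time at which $s=e^{-i}$. By (19), (20) and Duhamel's formula, the linear equation is uniquely solvable on $[t_0,t_1]$ for data in $E$, with
$$
|\phi(t)|_s\le C\big(|\phi(t_0)|_1+\|f\|\big).
$$

Put $\phi_i(r)=e^{-i\omega}\phi(e^{-i/2}r,t_i)$, so that $|\phi_i|_1=|\phi(t_i)|_{e^{-i}}$. By scale invariance, solving the equation on $(-\infty,T)$ amounts to solving
$$
\phi_{i+1}=\Lambda\phi_i+g_i,\qquad |g_i|_1\le Ce^{\sigma i}\|f\|.
$$
Here $g_i$ is linear in $f$, and $\Lambda$ is a bounded operator on $E$ independent of $i$, $T$ and $\sigma$.

Let $\Lambda_0$ be the corresponding operator with $\mathcal B$ omitted. Applying (19) to $\phi$ and to $\nabla\phi$ shows that the powers of $\Lambda_0$ are uniformly bounded.

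The operator $\Lambda-\Lambda_0$ is the rescaled Duhamel term. By (19) and (20), it maps the unit ball of $E$ to functions that are, together with their gradients, at most $C(1+r^2)^{-\omega-1}$. These functions are also bounded in $C^{1,1/2}$. By the Arzelà–Ascoli theorem, $\Lambda-\Lambda_0$ is compact.

Hence the spectrum of $\Lambda$ outside the closed unit disc is at most countable. Choose $\sigma\in(0,\nu/2)$ so that the circle $|z|=e^\sigma$ misses the spectrum. Let $\Pi_-$ and $\Pi_+$ be the spectral projections for the inside and outside of this circle, and let $\Lambda_\pm$ be the restrictions of $\Lambda$ to their ranges. Then
$$
\phi_i=\sum_{l<i}\Lambda_-^{\,i-1-l}\Pi_-g_l-\sum_{l\ge i}\Lambda_+^{\,i-1-l}\Pi_+g_l
$$
converges, solves the recursion, and satisfies $|\phi_i|_1\le Ce^{\sigma i}\|f\|$.

Thus $|\phi(t)|_s\le Cs^{-\sigma}\|f\|$ for all $t<T$. In particular $\phi\to0$ uniformly as $t\to-\infty$, and $\|\mathcal B\phi+f\|\le C\|f\|$ by (20). Therefore
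$$
\phi(t)=\int_0^\infty e^{\tau\Delta}(\mathcal B\phi+f)(t-\tau)\,d\tau .
$$
By (19),
$$
|\phi|+S^{1/2}|\phi_r|\le C\|f\|\int_0^\infty\tau^{-\sigma}\big(1+\sqrt{S/\tau}\big)(S+\tau)^{-\omega-1}d\tau=C\|f\|S^{-\omega-\sigma}.\qquad∎
$$

### 6.3 The nonlinear problem in the ball

**The ansatz.** Let $f$ be radial on $\{r<R\}\times(0,T)$ and extended by zero. Assume $\|f\|\le\delta$ and $T\le\delta$, where $\delta$ is small. Let $\phi$ be given by Lemma 6.

Fix a smooth radial cutoff $\eta$, equal to $1$ for $r\le R/3$ and to $0$ for $r\ge2R/3$. Let $\psi$ solve
$$
\psi_t=\Delta\psi+(1-\eta)f
$$
in the ball, with zero initial and Dirichlet data. The forcing is at most $C\|f\|s^{-\sigma}$, and $\sigma<\frac12$. The gradient estimate for the Dirichlet heat semigroup therefore gives $|\psi|+|\psi_r|\le C\|f\|$.

With $b(t)=\bar w(R,0)-\bar w(R,t)$, set
$$
w=\bar w+b+\eta\phi+\psi .
$$
Then $w(R,t)$ is constant, and (17) holds if $f=\mathcal Tf$, where
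$$
\mathcal Tf=\big[F(w)-\bar F-\mathcal B\phi\big]+\big[(1-\eta)\mathcal B\phi+2\eta_r\phi_r+\phi\Delta\eta-b'\big]. \tag{21}
$$
By (18), the second bracket is bounded by $C$ and is Lipschitz in $f$ with constant $C$.

**Estimates for $u$ and $v$.** Write $w=\bar w+\phi+z$. Then $|z|+|z_r|\le C(T+\|f\|)$. By (18),
$$
\xi:=\Big(\frac{D\phi}{\bar u},\frac\phi{\bar w},\frac{P\phi}{\bar v}\Big)\quad\text{satisfies}\quad|\xi|\le C\|f\|S^{\nu-\sigma}.
$$
We now fix $\delta$ so small that $\frac12\bar u\le u\le\frac32\bar u$, where $u=Dw$. The remaining constants are independent of $T$.

In the formula $\bar v=\int_0^\infty G_0\bar u\rho^{n-1}d\rho$, the part $\rho>R$ is at most $C$ and the part $\rho<R$ is at least $c$. So (3) gives $c\bar v\le v\le C\bar v$.

We claim that
$$
X:=\Big(\frac u{\bar u},\frac{-v_r}{r\bar w},\frac v{\bar v}\Big)=(1,1,1)+\xi+\xi',\qquad |\xi'|\le CS^\nu. \tag{22}
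$$
The first component is $\xi_1'=Dz/\bar u=O(S^{k+1})$. For the second, (2) and $2k<n$ give
$$
\xi_2'=\frac1{\bar w}\Big(z-r^{-n}\int_0^rv\rho^{n-1}d\rho\Big)=O(S).
$$
For the third, note that $\bar v+P\phi=\int_0^\infty G_0(\bar u+D\phi)\rho^{n-1}d\rho$. By (3) and $\nu<\min(k,\frac12)$,
$$
|v-\bar v-P\phi|\le C+C\int_0^R(r\vee\rho)^{2\nu-d}\,\bar u\,\rho^{n-1}d\rho\le CS^{\nu-k}.
$$
This proves (22). The map $f\mapsto\xi'$ is affine, and (22) holds on the whole ball $\|f\|\le\delta$. So its pointwise Lipschitz constant is also at most $CS^\nu$.

**The fixed point.** We have
$$
F(w)=\bar F\,\frac{X_1X_2}{X_3},\qquad \mathcal B\phi=\bar F(\xi_1+\xi_2-\xi_3),
$$
with $X$ bounded and $X_3\ge c$. Since $2(\nu-\sigma)>\nu$, Taylor's formula bounds both the first bracket of (21) and its Lipschitz constant in $f$ by $C\bar FS^\nu\le CS^{-\omega-1}$. Consequently
$$
\|\mathcal Tf\|\le CT^\sigma,\qquad \|\mathcal Tf-\mathcal T\tilde f\|\le CT^\sigma\|f-\tilde f\|.
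$$
For small $T$, the map $\mathcal T$ is a contraction of the ball $\|f\|\le\delta$ and has a fixed point.

By heat equation estimates for $\phi$ and $\psi$, the resulting $w$ and $\nabla w$ are Hölder continuous on $\{r\le R\}\times[0,T']$ for every $T'<T$. So $F(w)$ is Hölder continuous, and Schauder bootstrapping makes $w$ smooth for $0<t<T$.

Applying $D$ to (17) shows that $u=Dw$ solves (1). The identities $w_t(R,t)=0$ and $v_r(R,t)=0$ give $u_r(R,t)=0$. Since $u\ge\frac12\bar u$, the solution is positive and blows up at time $T$. Finally, (22) gives the stated asymptotics with $\varepsilon_0=\nu/2$. ∎
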